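\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\usepackage[colorlinks]{hyperref}

\newcommand{\p}{\partial}
\newcommand{\Lie}{\text{\pounds}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Res}{Res}

\title{\bf When conformal invariance implies Weyl invariance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that in odd dimension $n\ge3$ every conformally invariant polynomial action for primary fields can be coupled to gravity in a Weyl-invariant way, without a Weyl gauge field. The spins, scaling dimensions, interactions and number of derivatives are arbitrary. For even $n\ge4$ the same holds whenever the field equations have order less than $n$. We also determine exactly which free theories in even dimensions admit no such coupling. The obstruction is proportional to the quadratic Casimir of the conformal algebra. This extends the Gover--Hirachi theorem from scalars to all spins and shows that the existence theorem of Eastwood and Slov\'ak is sharp, with a single exception.
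\end{abstract}

\section{Introduction}

A conformal field theory is often studied by placing it on a curved background and using Weyl invariance. This presupposes that a Weyl-invariant coupling to the metric exists. Conformal invariance in flat spacetime is necessary for that, and the purpose of this paper is to find out when it is sufficient.

Any scale-invariant theory becomes Weyl invariant if one introduces a gauge field $A_\mu$ for dilatations. Iorio, O'Raifeartaigh, Sachs and Wiesendanger~\cite{Iorio} observed that a certain combination $\Theta_{\mu\nu}=\nabla_\mu A_\nu+O(A^2)$ has the same Weyl variation as the Schouten tensor
\begin{equation}
P_{\mu\nu}=\frac1{n-2}\Big(R_{\mu\nu}-\frac{R}{2(n-1)}\,g_{\mu\nu}\Big).
\end{equation}
They showed that the substitution $\Theta\to P$, called Ricci gauging, removes $A_\mu$ from conformal actions with at most one derivative of the conformally variant fields. Karananas and Monin~\cite{KM1} derived the substitution from the coset construction and applied it to the four-derivative theory $(\Box\phi)^2$. They left open whether $A_\mu$ can be eliminated in general.

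It cannot always be eliminated, as they pointed out shortly afterwards~\cite{KM2}. The operator $\Box^k$ has a Weyl-covariant version if $n$ is odd or $k\le n/2$~\cite{GJMS}, and has none otherwise~\cite{Graham,GH}; see~\cite{SVZ,FT} for the corresponding stress tensors. For free fields with spin, Eastwood and Slov\'ak~\cite{ES} proved that all conformally invariant linear operators have curved versions, except possibly for one family in even dimensions. Gover and Hirachi~\cite{GH} settled the scalar members of this family and suspected that $\Box^{n/2}$ is its only member with a curved version. To our knowledge this has remained open, even for powers of the Dirac operator, whose known constructions break down when the order exceeds $n$~\cite{HS,FKS}.

Less is known in the presence of interactions. Alexakis~\cite{Alexakis} described nonlinear Weyl-covariant operators on scalars under restrictions on their weights. Curved families with two and three scalar arguments were constructed in~\cite{CLY} and~\cite{CC}. For unitary quantum theories in $n\le10$, an argument based on Ward identities was given in~\cite{FLP}. None of these covers a general conformal Lagrangian.

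To state our results we fix some terminology. Let $n\ge3$, in any signature. We consider finitely many fields $\phi$, commuting or anticommuting, with frame indices in finite-dimensional representations of the connected spin group and with arbitrary scaling dimensions $\Delta$. A Weyl rescaling combined with a local Lorentz transformation $\lambda$ acts on the vielbein and the fields by
\begin{equation}\label{weyl}
\hat e=e^{\sigma}\lambda\, e,\qquad \hat\phi=e^{-\Delta\sigma}\lambda\,\phi .
\end{equation}
In flat spacetime a conformal map $k$, with $k^*\eta=\Omega^{-2}\eta$, acts by
\begin{equation}\label{conf}
\phi\ \to\ \Omega^{-\Delta}\,r^{-1}\,\phi\circ k ,
\end{equation}
where $r=\Omega\,\p k$ is a Lorentz matrix. A polynomial $\cO$ in the fields and their derivatives is \emph{primary} if it also transforms as in~\eqref{conf}, with its own spin and dimension. A \emph{Weyl completion} of $\cO$ is a covariant polynomial in the fields, the Riemann tensor and their covariant derivatives which transforms as in~\eqref{weyl} and equals $\cO$ in flat spacetime. A Weyl completion of an action is a Weyl-invariant integral of a covariant polynomial with the given flat limit. All statements are classical and off shell.

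\medskip
\noindent{\bf Result I.} \emph{A conformally invariant action with a polynomial Lagrangian has a Weyl completion in each of the following cases:}
\begin{itemize}
\item[(a)] \emph{$n$ is odd;}
\item[(b)] \emph{$n$ is even and the field equations have order less than $n$;}
\item[(c)] \emph{$n$ is even, all fields are scalars, and each term has at most $n+1$ derivatives in total.}
\end{itemize}
\emph{The same holds for every primary operator in case {\rm(a)}, for those of order less than $n$ in case {\rm(b)}, and for the scalar ones in case {\rm(c)}.}
\medskip

Here the order is the largest number of derivatives acting on a single field.

For the second result let $n$ be even. Let $V$ be an irreducible complex spin representation with highest weight $(\ell_1,\dots,\ell_{n/2})$, let $V'$ be its mirror image, in which $\ell_{n/2}$ changes sign, and let $m\in\{\ell_1,\ell_1+1,\dots\}$. In flat spacetime there is a conformally invariant operator of order $n+2m$,
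\begin{equation}\label{long}
L_{V,m}:\ (V,\ \Delta=-m)\ \longrightarrow\ (V',\ \Delta'=n+m),
\end{equation}
unique up to normalization. These operators join the two ends of the Bernstein--Gelfand--Gelfand resolutions and form the family left open in~\cite{ES}. For scalars they are $\Box^{n/2+m}$, and for spinors they are $(\gamma\cdot\p)^{n+2m}$.

\medskip
\noindent{\bf Result II.} \emph{For even $n\ge4$, the operator $L_{V,m}$ has no Weyl completion if $m>0$. Consequently, a quadratic conformal action has a Weyl completion if and only if no block of its kinetic operator between irreducible fields is a nonzero multiple of an $L_{V,m}$ with $m>0$.}
\medskip

The plan is as follows. Section~\ref{sec:amb} reviews the ambient metric and derives the properties of its geodesics that we need. Section~\ref{sec:compl} proves Result I, and Sec.~\ref{sec:ex} gives examples. Section~\ref{sec:free} proves Result II. We conclude in Sec.~\ref{sec:concl}. The conformal two-point kernels are described in Appendix~\ref{app:ker}, and the trace on which Result II rests is evaluated in Appendix~\ref{app:tr}.

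\section{Ambient construction}\label{sec:amb}

Riemann normal coordinates at a point are unique up to a Lorentz transformation. For this reason any Poincar\'e-covariant expression becomes generally covariant when it is evaluated in them. We will construct coordinates, a scale and a frame that are unique, to all orders, up to a flat conformal transformation. Conformal normal coordinates of other kinds are familiar~\cite{LP,FG}. Equivariant descriptions of jets in terms of the ambient metric appear in~\cite{FG,GrahamJet}, and ambient geodesics were used to build correlators in~\cite{PSW}. What we need from our construction is the exact transformation law~\eqref{key} below.

Given a family of metrics $g_\rho$ with $g_0=g$ and Taylor series $\sum_j\rho^jg^{(j)}$, consider the $(n+2)$-dimensional metric
\begin{equation}\label{amb}
\tilde g=2\rho\,dt^2+2t\,dt\,d\rho+t^2g_\rho,\qquad t>0 .
\end{equation}
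The scaling $c\cdot(t,x,\rho)=(ct,x,\rho)$ multiplies $\tilde g$ by $c^2$. Its generator $T=t\p_t$ is the gradient of $\rho t^2$, so
\begin{equation}\label{T}
\tilde\nabla T=\mathrm{id},\qquad \langle T,T\rangle=2\rho t^2 .
\end{equation}
We call $g_\rho$ \emph{admissible} if $\tilde g$ is an ambient metric in the sense of Fefferman and Graham. This means that its Ricci tensor vanishes to infinite order at $\rho=0$ for odd $n$, and is $O^+(\rho^{n/2-1})$, in their notation, for even $n$. We use two facts from Chapters 2 and 3 of~\cite{FG}.
\begin{itemize}
\item[(F1)] Admissible families exist. For odd $n$, every $g^{(j)}$ is a universal polynomial in the curvature of $g$ and its covariant derivatives. For even $n$, this is true for $j<n/2$ and for the trace of $g^{(n/2)}$. In particular, $g^{(1)}=2P$.
\item[(F2)] Let $g_\rho$ be admissible and $\hat g=e^{2\sigma}g$. Then there are an admissible family $\hat g_\rho$ for $\hat g$ and an isometry $\Psi$, defined near $\rho=0$, from the ambient space of $\hat g_\rho$ to that of $g_\rho$. The isometry commutes with scalings and satisfies $\Psi(t,x,0)=(e^{\sigma(x)}t,x,0)$.
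\end{itemize}

Let $p$ be a point with $\rho=0$. For tangent vectors $X$ at $p$ close to $T_p$, define the shifted exponential map
\begin{equation}
E_p(X)=\exp_p(X-T_p).
\end{equation}
It has three properties. To derive them, put $v=X-T_p$ and $\gamma(s)=\exp_p(sv)$.

First, \eqref{T} shows that $Y=T-s\dot\gamma$ is parallel along $\gamma$. Hence $T$ at $\gamma(1)$ is the parallel transport of $T_p+v=X$, and
\begin{equation}\label{cone}
2\rho t^2\big|_{E_p(X)}=\langle X,X\rangle .
\end{equation}
Thus $E_p$ maps the null cone of the tangent space into the hypersurface $\rho=0$.

Second, since $Y$ is parallel, and since the ambient curvature annihilates $T$ by~\eqref{T}, the field $sY$ solves the Jacobi equation. It vanishes at $s=0$ and has initial derivative $T_p$. The differential of $\exp_p$ at $v$ therefore sends $T_p$ to $T-\dot\gamma(1)$. It also sends $v$ to $\dot\gamma(1)$, so it sends $X$ to $T$. Integrating, we find
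\begin{equation}\label{hom}
E_p(cX)=c\cdot E_p(X),
\end{equation}
and we use this to extend $E_p$ to a conical neighborhood of $T_p$.

Third, scalings preserve both the connection and $T$. If $c_*$ denotes the differential of a scaling, then
\begin{equation}\label{base}
E_{c\cdot p}(c_*X)=c\cdot E_p(X)=E_p(cX).
\end{equation}

\section{Weyl completion}\label{sec:compl}

Fix a spacetime point $x_0$, a vielbein $e$ and an admissible family. At $p=(1,x_0,0)$ the vectors
\begin{equation}
X(y)=\p_t+y^ae_a-\tfrac12y^2\,\p_\rho,\qquad y\in\mathbb R^n,
\end{equation}
are null and satisfy $\langle dX,dX\rangle=\eta_{ab}\,dy^ady^b$. By~\eqref{cone}, for small $y$ we may write
\begin{equation}
E_p(X(y))=\big(\tau(y),f(y),0\big).
\end{equation}
This defines coordinates $x=f(y)$ and a scale $\tau$, with $f(0)=x_0$, $\p_af(0)=e_a$ and $\tau(0)=1$.

In these coordinates and this scale the vielbein is $\tau f^*e^a=\theta^a{}_b\,dy^b$, with $\theta(0)=1$. To fix the frame we use the polar decomposition, as one does when comparing spinors of different metrics~\cite{BG}. By the inverse function theorem, a matrix near the identity factors uniquely as
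\begin{equation}
\theta=UH,
\end{equation}
where $U$ is a Lorentz matrix, $H$ is symmetric with respect to $\eta$, and both are near the identity. We lift $U$ to the spin group by requiring $U(0)=1$, and define
\begin{equation}\label{Phi}
\Phi(y)=\tau(y)^{-\Delta}\,U(y)^{-1}\,\phi(f(y)).
\end{equation}
We regard $\Phi$ as a field on flat spacetime.

Let us see how $\Phi$ changes under~\eqref{weyl}, with $\hat g_\rho$ chosen as in (F2). Put $c=e^{\sigma(x_0)}$. The isometry $\Psi$ sends the new base point $\hat p$ to $c\cdot p$ and preserves $T$. By~\eqref{base},
\begin{equation}\label{EL}
\Psi\circ\hat E_{\hat p}=E_{c\cdot p}\circ\Psi_*=E_p\circ\Lambda,\qquad \Lambda=c\,(c_*)^{-1}\Psi_* .
\end{equation}
The map $\Lambda$ is a \emph{linear} isometry with $\Lambda T_{\hat p}=cT_p$. It preserves the null cone, so
\begin{equation}\label{LX}
\Lambda\hat X(y)=\Omega(y)\,X(k(y)),\qquad k(0)=0,\quad\Omega(0)=c .
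\end{equation}
Comparing the metrics induced by the two sides gives $\eta=\Omega^2k^*\eta$. Hence $k$ is a flat conformal map that fixes the origin. Equations~\eqref{hom}, \eqref{EL} and~\eqref{LX} give
\begin{equation}\label{ft}
\hat f=f\circ k,\qquad e^{\sigma\circ\hat f}\,\hat\tau=\Omega\;\tau\circ k .
\end{equation}
With $r=\Omega\,\p k$, the new vielbein is therefore
\begin{equation}
\hat\theta=(\lambda\circ\hat f)(\theta\circ k)\,r=\Big[(\lambda\circ\hat f)(U\circ k)\,r\Big]\Big[r^{-1}(H\circ k)\,r\Big].
\end{equation}
At $y=0$ this says that $r(0)=\lambda(x_0)^{-1}$, which also fixes the lift of $r$ to the spin group. The first bracket is Lorentz, the second is symmetric, and both equal the identity at $y=0$. By uniqueness, the first bracket is $\hat U$. Substituting this and~\eqref{ft} in~\eqref{Phi}, we obtain
\begin{equation}\label{key}
\hat\Phi=\Omega^{-\Delta}\,r^{-1}\,\Phi\circ k .
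\end{equation}
This is exactly the flat law~\eqref{conf}. On any background, an arbitrary Weyl rescaling acts on $\Phi$ as a rigid conformal transformation.

Now let $\cO$ be a flat primary of dimension $\Delta_\cO$, and define
\begin{equation}\label{def}
\cO_e[\phi](x_0)=\cO[\Phi](0).
\end{equation}
Since $\cO$ is primary, \eqref{key} implies
\begin{equation}
\cO_{\hat e}[\hat\phi](x_0)=\Omega(0)^{-\Delta_\cO}\,r(0)^{-1}\,\cO[\Phi](0)=e^{-\Delta_\cO\sigma(x_0)}\,\lambda(x_0)\,\cO_e[\phi](x_0),
\end{equation}
which is the required transformation law. In flat spacetime the family $g_\rho=\eta$ is admissible, and $\tilde g$ is flat with affine coordinates $\big(t,\,tx,\,t(\rho-x^2/2)\big)$. Then $\tau=1$, $f(y)=x_0+y$ and $U=1$, so $\cO_e=\cO$.

It remains to check that~\eqref{def} is a polynomial in the curvature and does not depend on the choice of $g_\rho$. Use Riemann normal coordinates at $x_0$ and a radially parallel frame. The Taylor coefficients of $\tau$ and $f$ follow recursively from the geodesic equation, and those of $U$ from $\theta=UH$. Both recursions are polynomial. Hence $\p^j\Phi(0)$ is a universal covariant polynomial in
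\begin{equation}
\nabla^i\phi,\qquad\nabla^i\mathrm{Riem},\qquad\nabla^ig^{(l)},
\end{equation}
linear in $\phi$. Assign to these quantities the weights $i$, $i+2$ and $i+2l$. For any family $g_\rho$, a constant rescaling $e^\sigma=c$ is realized by $\Psi(t,x,\rho)=(ct,x,\rho/c^2)$ and gives $k(y)=y/c$. Equation~\eqref{key} then shows that every term of $\p^j\Phi(0)$ has weight $j$. We can now treat the three cases.

(a) For odd $n$, all the $g^{(l)}$ are curvature polynomials by (F1). Thus~\eqref{def} is a Weyl completion.

(b) For even $n$, the coefficients not fixed by (F1) have weight at least $n$. They cannot occur in $\p^j\Phi(0)$ for $j<n$, so~\eqref{def} is a completion of any primary of order less than $n$.

(c) Let $\cO$ be a scalar built from scalars, with at most $n+1$ derivatives in each term. The only undetermined tensor that could occur is the traceless part $\kappa_{ab}$ of $g^{(n/2)}$. Up to undifferentiated scalars, it would occur as $\kappa_{ab}$, $\nabla_c\kappa_{ab}$ or $\kappa_{ab}\nabla_c\phi$. In even dimension none of these contains a Lorentz scalar, so $\kappa$ drops out.

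This proves Result I for operators. For an action, the Lagrangian $\cL$ may be invariant only up to a total derivative, and one more step is needed. Conformal transformations are linear in the fields, so the part $S_N$ of the action of degree $N\ge1$ in the fields is separately invariant. Its variational derivative is then a primary of dimension $n-\Delta$ in the representation dual to that of $\phi$. By Euler's identity,
\begin{equation}\label{euler}
\cL'=\sum_{N\ge1}\frac1N\;\phi\cdot\frac{\delta S_N}{\delta\phi}
\end{equation}
differs from $\cL$ by a total derivative (a field-independent constant is dropped). Moreover, $\cL'$ is a scalar primary of dimension $n$. Its order is at most that of the field equations, and its terms have no more derivatives than those of $\cL$. In all three cases $\int d^nx\,\det e\;\cL'_e$ is therefore a Weyl completion, and Result I follows.

The completion can also be expressed in the language of~\cite{KM1}. Replace $\nabla$ and the Riemann tensor in $\cL'_e$ by their Weyl-gauged counterparts. The result is the minimally gauged $\cL'$ plus terms containing the gauged curvature. At a given point, a Weyl transformation sets $A_\mu$ and all its symmetrized derivatives to zero. In that gauge the result differs from $\cL'_e$ by a polynomial in gauge-covariant quantities, each term of which contains $A_{\mu\nu}=\p_\mu A_\nu-\p_\nu A_\mu$ or its derivatives. By covariance the same relation holds in every gauge. So, under the hypotheses of Result I, one can always add field-strength terms to the minimally gauged action in such a way that $A_\mu$ disappears completely.

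\section{Examples}\label{sec:ex}

\subsection{Two derivatives}

At $\rho=0$ the $t$ component of the geodesic equation of~\eqref{amb} is $\ddot t=tP_{\mu\nu}\dot x^\mu\dot x^\nu$. In Riemann normal coordinates and a radially parallel frame, this gives $\tau=1+\frac12P_{ab}y^ay^b+O(y^3)$, while $f=y+O(y^3)$ and $U=1+O(y^3)$. Thus, for any spin,
\begin{equation}
\Phi(0)=\phi,\qquad\p_a\Phi(0)=\nabla_a\phi,\qquad\p_a\p_b\Phi(0)=\nabla_{(a}\nabla_{b)}\phi-\Delta P_{ab}\,\phi .
\end{equation}
The last term is the one produced by Ricci gauging. For a scalar with $\Delta=(n-2)/2$, the primary $\Box\phi$ becomes $\nabla^2\phi-\frac{n-2}{4(n-1)}R\phi$, as it should.

\subsection{Higher derivatives and interactions}

The theory $(\Box\phi)^2$ of~\cite{KM1} is covered by (a) and (c) for every $n\ge3$, without any calculation. So are all its conformal polynomial self-interactions with up to four derivatives.

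Suppose next that all fields have positive scaling dimension. Each term of~\eqref{euler} has dimension $n$, so it has fewer than $n$ derivatives, and (a) or (b) applies. \emph{For polynomial theories of fields of positive dimension, conformal invariance is thus equivalent to the existence of a Weyl-invariant coupling, in every dimension $n\ge3$.} Unitarity is not needed.

Finally, Result I gives a curved version of every conformally invariant multilinear scalar operator on scalars, of total order at most $n$ if $n$ is even. The number of arguments and their weights are arbitrary, whereas~\cite{CLY,CC} treat families with two and three arguments. No weights are exceptional, because the Taylor coefficients of~\eqref{Phi} are polynomial in $\Delta$. If the flat operator is the variational derivative of an action, varying the completed action gives a curved version that is variational as well.

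\section{Free theories in even dimensions}\label{sec:free}

We now take $n\ge4$ even and assume that $L=L_{V,m}$ has a completion $L_e$. Infinitesimal Weyl covariance is a polynomial identity in the derivatives of the vielbein and the fields. We may therefore complexify it and work in Euclidean signature. The strategy is to show that a certain trace must vanish, and then to compute it.

Let $\Sigma_{ab}$ be the rotation generators, normalized by $(\Sigma_{ab}v)_c=\delta_{ac}v_b-\delta_{bc}v_a$. Combine the diffeomorphism generated by a vector field $\xi$ with the local rotation $\p_{[a}\xi_{b]}$ and the Weyl rescaling $\sigma=-\p\cdot\xi/n$. The fields then change by the Kosmann derivative~\cite{Kosmann} with a weight term, and the flat vielbein changes by a symmetric traceless tensor $h_\xi$:
\begin{equation}\label{lie}
\Lie_\xi=\xi\cdot\p+\frac\Delta n\,\p\cdot\xi+\frac12\,\p_a\xi_b\,\Sigma_{ab},\qquad
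(h_\xi)_{ab}=\p_{(a}\xi_{b)}-\frac1n\,\delta_{ab}\,\p\cdot\xi .
\end{equation}
In $\Lie_\xi$, the dimension and spin are always those of the field on which it acts.

Write $L_e=L+L'[h]+O(h^2)$ for $e=1+h$, with $h$ symmetric, traceless and compactly supported. Covariance of $L_e$ at zeroth order in $h$ gives
\begin{equation}\label{W1}
L'[h_\xi]=\Lie_\xi L-L\,\Lie_\xi .
\end{equation}
For a conformal Killing vector $k$, the combined transformation fixes the flat vielbein and acts on $h$ as on a field of dimension zero. Covariance at first order in $h$, and conformal covariance of the prescription~\eqref{lie}, give
\begin{equation}\label{W2}
[\Lie_k,L'[h]]=L'[\Lie_kh],\qquad[\Lie_k,\Lie_\xi]=\Lie_{[k,\xi]} .
\end{equation}

The special feature of the fields~\eqref{long} is that their conformal two-point function $G(x)$ is a \emph{polynomial}, of degree $2m$ (Appendix~\ref{app:ker}). Convolution with it is an operator $G$ of finite rank, taking compactly supported fields of type $(V',n+m)$ to fields of type $(V,-m)$. It satisfies
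\begin{equation}\label{G}
\Lie_kG=G\,\Lie_k,\qquad GL=0 .
\end{equation}
The second relation holds because $L$ is homogeneous of order $n+2m>2m$. If $Z$ is a differential operator with compactly supported coefficients, then $ZG$ is a finite-rank operator on compactly supported fields. It has an ordinary cyclic trace,
\begin{equation}
\Tr(ZG)=\int d^nx\;\tr\big[Z_x\,G(x-y)\big]_{y=x},
\end{equation}
and no regularization is involved.

Consider the bilinear form
\begin{equation}\label{N}
\Tr\big(L'[h]\,\Lie_\xi\,G\big)=\int d^nx\;h_{ab}\,(\mathcal N\xi)_{ab}.
\end{equation}
After integration by parts, this defines a differential operator $\mathcal N$ with constant coefficients and symmetric traceless values. By~\eqref{W2}, the conformal variation of the left side is $\Tr\big([\Lie_k,L'[h]\Lie_\xi]\,G\big)$. This vanishes by~\eqref{G} and cyclicity. Hence $\mathcal N$ is a conformally invariant operator from vector fields, which have dimension $-1$, to symmetric traceless tensors of dimension $n$. In particular it is homogeneous of order $n+1$.

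No such operator exists except zero. Indeed, $\mathcal N$ is determined by its values on homogeneous polynomial vector fields of degree $n+1$. By rotation invariance, only their spin-two components matter. There are two of these, coming from spherical harmonics of degrees one and three. They are spanned by
\begin{equation}
\xi_1=|x|^n(b\cdot x)\,b,\qquad\xi_2=|x|^{n-2}(b\cdot x)^2\,x,
\end{equation}
where $b$ runs over complex null vectors. For the special conformal vector field $k_b=2(b\cdot x)x-x^2b$ one finds
\begin{equation}
\big[k_b,\ |x|^nb\big]=n\,\xi_1,\qquad\big[k_b,\ |x|^{n-2}(b\cdot x)\,x\big]=\xi_1+(n-2)\,\xi_2 .
\end{equation}
The second entries of the brackets are polynomials of degree $n$, so $\mathcal N$ annihilates them. The kernel of $\mathcal N$ is conformally invariant and $n\ne2$, so it contains $\xi_1$ and $\xi_2$. Therefore $\mathcal N=0$.

Now set $h=h_\zeta$ in~\eqref{N}, with $\zeta$ and $\xi$ compactly supported, and use~\eqref{W1}. The term $\Tr(L\,\Lie_\zeta\Lie_\xi G)$ vanishes by cyclicity and $GL=0$. We conclude that a completion can exist only if
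\begin{equation}\label{B0}
B(\zeta,\xi)\equiv\Tr\big(\Lie_\zeta\,L\,\Lie_\xi\,G\big)=0\qquad\text{for all }\zeta,\xi .
\end{equation}

The form $B$ involves only flat data. With the normalizations of Appendix~\ref{app:ker}, we show in Appendix~\ref{app:tr} that
\begin{equation}\label{B}
B(\zeta,\xi)=\frac{2\dim V}{n}\,\big[m(m+n)+C_V\big]\int d^nx\,d^ny\;\zeta_a(x)\,\xi_b(y)\,\Res\frac{J_{ab}(z)}{|z|^{2n+2}} .
\end{equation}
Here $z=x-y$, $J_{ab}=\delta_{ab}-2z_az_b/z^2$, and $C_V=-\frac12\Sigma_{ab}\Sigma_{ab}\ge0$ is the Casimir of $V$. The symbol $\Res$ denotes the distribution supported at $z=0$ that is defined in~\eqref{res}. This distribution is not zero. Since $n$ is even, $|z|^{n+2}$ is a polynomial, and pairing it with the trace of the distribution gives $(n-2)\,\mathrm{vol}(S^{n-1})$.

The bracket in~\eqref{B} is the conformal Casimir $\Delta(\Delta-n)+C_V$. It is strictly positive for $m>0$, which contradicts~\eqref{B0}. Hence $L_{V,m}$ has no completion when $m>0$. The bracket vanishes only for $m=0$, which forces $V$ to be the scalar representation. In that case $L=\Box^{n/2}$, which does have a completion~\cite{GJMS}.

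To finish the proof of Result II we use the theorem of Eastwood and Slov\'ak~\cite{ES}: in even dimension, every conformally invariant linear operator between irreducible fields, other than the operators~\eqref{long}, has a completion. Write a quadratic conformal action as $\frac12\sum\int\phi_i\cdot L_{ij}\phi_j$, where $L_{ij}$ are the blocks of its kinetic operator. If no block is a nonzero multiple of an $L_{V,m}$ with $m>0$, completing each block completes the action (take the real part if the action is real). Conversely, suppose the action has a completion. Its part quadratic in the fields is separately Weyl invariant, and varying that part gives a completion of every $L_{ij}$. This proves Result II. The last argument also shows that polynomial interactions cannot cure an obstructed kinetic term.

\section{Conclusions}\label{sec:concl}

We have studied when the Weyl gauge field can be eliminated from a conformal theory. In odd dimensions $n\ge3$ it can be eliminated from every polynomial action of primary fields, and a single substitution, Eq.~\eqref{def}, does this for all of them. In even dimensions the same substitution works when the field equations have order less than $n$, and in particular whenever all fields have positive dimension.

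For free theories in even dimensions the answer is now complete. The obstructed kinetic terms are exactly the $L_{V,m}$ with $m>0$. This confirms the expectation of Gover and Hirachi and includes a new proof of their scalar theorem. The simplest new example is $\bar\psi(\gamma\cdot\p)^5\psi$ in four dimensions.

The two results nearly meet. The theory $\phi\,\Box^{n/2+1}\phi$ shows that the bound in (c) is optimal, and $\bar\psi(\gamma\cdot\p)^{n+1}\psi$ shows that (b) fails at order $n+1$. We have not decided whether (b) extends to interacting theories of order exactly $n$, nor classified the obstructed interactions of higher order. We have not required the completion to preserve any gauge symmetry of the flat action. Nonpolynomial Wess--Zumino terms, for which the step~\eqref{euler} is unavailable, and quantum anomalies are also outside our statements.

\appendix

\section{Two-point kernels and residues}\label{app:ker}

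We recall the Knapp--Stein kernels~\cite{KS} in the form used above. Let $n$ be even and let $\mathbb S$ be the space of Euclidean Dirac spinors, with $\{\gamma_a,\gamma_b\}=2\delta_{ab}$ and $\Sigma_{ab}=\frac14[\gamma_a,\gamma_b]$. The representation $V$ occurs in $\mathbb S^{\otimes2\ell_1}$. The matrix
\begin{equation}
I(x)=\big(\gamma\cdot x/|x|\big)^{\otimes2\ell_1}
\end{equation}
exchanges $V$ and $V'$. The Clifford relations give
\begin{equation}\label{I}
I^2=1,\qquad I\,\Sigma_{ab}\,I=J_{ac}J_{bd}\,\Sigma_{cd},\qquad\p_bI=-\frac{2x_a}{x^2}\,\Sigma_{ab}\,I .
\end{equation}
For $C_\Delta(z)=|z|^{-2\Delta}I(z)$ with $z=x-y$, and $\Lie_\xi$ acting on $x$ with dimension $\Delta$, it follows that
\begin{equation}\label{LC}
\Lie_\xi C_\Delta=\Big[\Delta\Big(\frac{\p\cdot\xi}{n}-\frac{2z\cdot\xi}{z^2}\Big)+\frac12\Big(\p_a\xi_b-\frac{4z_a\xi_b}{z^2}\Big)\Sigma_{ab}\Big]C_\Delta .
\end{equation}
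The kernel $C_\Delta$ is covariant under translations, rotations and dilatations, and~\eqref{LC} vanishes for $\xi=k_b$ and $y=0$. Convolution with $C_\Delta$ therefore maps fields of dimension $n-\Delta$ to fields of dimension $\Delta$ in a conformally invariant way. This holds in the sense of distributions for $\mathrm{Re}\,\Delta$ sufficiently negative, and then for the meromorphic continuation in $\Delta$.

Let $u$ be smooth away from the origin and homogeneous of degree $-n-j$, with $j$ an integer. In polar coordinates one sees that the distribution $u|z|^s$ has at most a simple pole at $s=0$~\cite{GS}. Its residue is
\begin{equation}\label{res}
\langle\Res u,\psi\rangle=\int_{S^{n-1}}u\,\psi_j ,
\end{equation}
where $\psi_j$ is the part of degree $j$ of the Taylor series of $\psi$ at the origin, and $\psi_j=0$ for $j<0$. The operation $\Res$ commutes with multiplication by polynomials. It also commutes with derivatives, because differentiating $|z|^s$ produces a factor $s$ that cancels the pole.

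We now define
\begin{equation}
K(z)=|z|^{-2(n+m)}I(z):V\to V',\qquad G(z)=|z|^{2m}I(-z):V'\to V,
\end{equation}
so that $K(z)G(-z)=|z|^{-2n}$. Since $m-\ell_1$ is a nonnegative integer, $G$ is a polynomial of degree $2m$. It equals $\pm C_{-m}$, which proves the first relation in~\eqref{G}.

Convolution with $\Res K$ is a differential operator of order $n+2m$. It is conformally invariant, being the residue at a simple pole of the invariant family $C_{n+m-s/2}$. It is nonzero, as one sees by pairing $\Res K$ with the polynomial $|z|^nG(-z)$. By uniqueness it is $L_{V,m}$, and we adopt this normalization.

\section{Evaluation of the trace}\label{app:tr}

In terms of kernels,
\begin{equation}
B(\zeta,\xi)=\int d^nx\,d^ny\;\tr\Big[\big(\Lie_\zeta\Res K\big)(x-y)\;\big(\Lie_\xi G\big)(y-x)\Big].
\end{equation}
Here $\Lie_\zeta$ acts on $x$ with dimension $\Delta'=n+m$, and $\Lie_\xi$ acts on $y$ with dimension $\Delta=-m$. Since $G$ is a polynomial and $\Res$ commutes with derivatives, we may compute at $z\ne0$, integrate by parts formally, and apply $\Res$ at the end.

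Put $F=|z|^{-2n}$ and, with $\zeta$ evaluated at $x$ and $\xi$ at $y$,
\begin{equation}
\begin{aligned}
\alpha'&=\frac{\p\cdot\zeta}{n}-\frac{2z\cdot\zeta}{z^2},&\qquad\beta'_{ca}&=\p_c\zeta_a-\frac{4z_c\zeta_a}{z^2},\\
\alpha&=\frac{\p\cdot\xi}{n}+\frac{2z\cdot\xi}{z^2},&\qquad\beta_{db}&=\p_d\xi_b+\frac{4z_d\xi_b}{z^2}.
\end{aligned}
\end{equation}
On $V'$ we have $\tr\Sigma_{ab}=0$ and
\begin{equation}
\tr\Sigma_{ab}\Sigma_{cd}=-\frac{2C_V\dim V}{n(n-1)}\,(\delta_{ac}\delta_{bd}-\delta_{ad}\delta_{bc}).
\end{equation}
For $n=4$ there may be an additional term proportional to $\epsilon_{abcd}$. Its contribution to the final kernel is a rank-two tensor made of one $\epsilon$ and the single vector $z$, so it vanishes. By~\eqref{I} and~\eqref{LC}, the integrand is
\begin{equation}\label{integrand}
\dim V\Big[\Delta\Delta'\,\alpha'\alpha F-\frac{C_V}{n(n-1)}\,\beta'_{ca}M_{ca,db}\,\beta_{db}\Big],\qquad
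M_{ca,db}=\frac F2\,(J_{cd}J_{ab}-J_{cb}J_{ad}).
\end{equation}
Integration by parts turns a derivative of $\zeta(x)$ into $-\p/\p z$ and a derivative of $\xi(y)$ into $+\p/\p z$, acting on the whole coefficient.

For the term $\alpha'\alpha F$, we use $z_aF/z^2=-\p_aF/(2n)$. The coefficient of $\zeta_a(x)\xi_b(y)$ is
\begin{equation}\label{scal}
\begin{aligned}
&-\frac{\p_a\p_bF}{n^2}-\frac2n\,\p_a\frac{z_bF}{z^2}-\frac2n\,\p_b\frac{z_aF}{z^2}-\frac{4z_az_bF}{z^4}\\
&\qquad=\frac{\p_a\p_bF}{n^2}-\frac{4z_az_bF}{z^4}=-\frac2n\,\frac{J_{ab}F}{z^2}.
\end{aligned}
\end{equation}

For the term $\beta'M\beta$, note that $M_{ca,db}=M_{db,ca}$ and define
\begin{equation}
Q_{a,db}=\frac{z_cM_{ca,db}}{z^2}=\frac{F}{2z^2}\,(z_b\delta_{ad}-z_d\delta_{ab}).
\end{equation}
Direct differentiation gives
\begin{equation}
\p_cM_{ca,db}=-4Q_{a,db},\qquad
\p_dQ_{a,db}=\frac{F}{2z^2}\Big[(n+3)\,\delta_{ab}-2(n+1)\frac{z_az_b}{z^2}\Big].
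\end{equation}
The coefficient of $\zeta_a(x)\xi_b(y)$ is
\begin{equation}
-\p_c\p_dM_{ca,db}-4\,\p_dQ_{a,db}-4\,\p_cQ_{b,ca}-\frac{16\,z_dQ_{a,db}}{z^2}.
\end{equation}
The first two terms cancel, and the other two add up to
\begin{equation}\label{spin}
\frac F{z^2}\Big[-2(n+3)\,\delta_{ab}+4(n+1)\frac{z_az_b}{z^2}+8\,\delta_{ab}-8\frac{z_az_b}{z^2}\Big]=-2(n-1)\,\frac{J_{ab}F}{z^2}.
\end{equation}
Inserting~\eqref{scal} and~\eqref{spin} in~\eqref{integrand}, we find the kernel
\begin{equation}
\frac{2\dim V}{n}\,\big(C_V-\Delta\Delta'\big)\,\frac{J_{ab}}{|z|^{2n+2}} .
\end{equation}
Since $-\Delta\Delta'=m(m+n)$, this proves~\eqref{B}.

\begin{thebibliography}{99}
\small
\bibitem{Iorio} A.~Iorio, L.~O'Raifeartaigh, I.~Sachs and C.~Wiesendanger, ``Weyl gauging and conformal invariance,'' Nucl. Phys. B {\bf 495} (1997) 433.
\bibitem{KM1} G.~K.~Karananas and A.~Monin, ``Weyl and Ricci gauging from the coset construction,'' Phys. Rev. D {\bf 93} (2016) 064013, arXiv:1510.07589.
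\bibitem{KM2} G.~K.~Karananas and A.~Monin, ``Weyl vs. conformal,'' arXiv:1510.08042.
\bibitem{GJMS} C.~R.~Graham, R.~Jenne, L.~J.~Mason and G.~A.~J.~Sparling, ``Conformally invariant powers of the Laplacian, I: Existence,'' J. London Math. Soc. {\bf 46} (1992) 557.
\bibitem{Graham} C.~R.~Graham, ``Conformally invariant powers of the Laplacian, II: Nonexistence,'' J. London Math. Soc. {\bf 46} (1992) 566.
\bibitem{GH} A.~R.~Gover and K.~Hirachi, ``Conformally invariant powers of the Laplacian: a complete non-existence theorem,'' J. Amer. Math. Soc. {\bf 17} (2004) 389, arXiv:math/0304082.
\bibitem{SVZ} A.~Stergiou, G.~P.~Vacca and O.~Zanusso, ``Weyl covariance and the energy momentum tensors of higher-derivative free conformal field theories,'' arXiv:2202.04701.
\bibitem{FT} K.~Fraser-Taliente and L.~Fraser-Taliente, ``The $T^{\mu\nu}$ of the conformal scalars,'' arXiv:2601.05311.
\bibitem{ES} M.~Eastwood and J.~Slov\'ak, ``Semiholonomic Verma modules,'' J. Algebra {\bf 197} (1997) 424.
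\bibitem{HS} J.~Holland and G.~Sparling, ``Conformally invariant powers of the ambient Dirac operator,'' arXiv:math/0112033.
\bibitem{FKS} M.~Fischmann, C.~Krattenthaler and P.~Somberg, ``On conformal powers of the Dirac operator on Einstein manifolds,'' arXiv:1405.7304.
\bibitem{Alexakis} S.~Alexakis, ``On conformally invariant differential operators,'' arXiv:math/0608771.
\bibitem{CLY} J.~S.~Case, Y.-J.~Lin and W.~Yuan, ``Curved versions of the Ovsienko--Redou operators,'' arXiv:2206.02476.
\bibitem{CC} J.~S.~Case and O.~Cieslak, ``A general construction of conformally covariant tridifferential operators,'' arXiv:2511.10402.
\bibitem{FLP} K.~Farnsworth, M.~A.~Luty and V.~Prilepina, ``Weyl versus conformal invariance in quantum field theory,'' arXiv:1702.07079.
\bibitem{LP} J.~M.~Lee and T.~H.~Parker, ``The Yamabe problem,'' Bull. Amer. Math. Soc. {\bf 17} (1987) 37.
\bibitem{FG} C.~Fefferman and C.~R.~Graham, \emph{The Ambient Metric}, Princeton University Press (2012), arXiv:0710.0919.
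\bibitem{GrahamJet} C.~R.~Graham, ``Jet isomorphism for conformal geometry,'' arXiv:0710.1671.
\bibitem{PSW} E.~Parisini, K.~Skenderis and B.~Withers, ``The ambient space formalism,'' arXiv:2312.03820.
\bibitem{BG} J.-P.~Bourguignon and P.~Gauduchon, ``Spineurs, op\'erateurs de Dirac et variations de m\'etriques,'' Commun. Math. Phys. {\bf 144} (1992) 581.
\bibitem{Kosmann} Y.~Kosmann, ``D\'eriv\'ees de Lie des spineurs,'' Ann. Mat. Pura Appl. {\bf 91} (1971) 317.
\bibitem{KS} A.~W.~Knapp and E.~M.~Stein, ``Intertwining operators for semisimple groups,'' Ann. of Math. {\bf 93} (1971) 489.
\bibitem{GS} I.~M.~Gel'fand and G.~E.~Shilov, \emph{Generalized Functions}, Vol.~1, Academic Press (1964).
\end{thebibliography}

\end{document}
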